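# Inverse-square Threshold for the Fading of a Freely-falling Star in Wormholes and Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing has shown that a star falling into a black hole with one or two photon spheres fades exponentially, whereas a star falling radially into one particular thin-shell wormhole fades slowly or not at all. Here we treat the problem analytically, for non-radial as well as radial motion, in a class of spacetimes that contains the static spherically symmetric metrics and Kerr-like rotating ones. A star that leaves through a wormhole fades as $t^{-2}$, or as $t^{-4/3}$ if it is marginally bound to the far mouth, and we obtain the coefficients. No free fall in a wormhole gives a faster decay than $t^{-2}$. A star captured by a static black hole, or by a non-extremal rotating one, always fades faster than $t^{-2}$, whatever the number and order of degeneracy of the photon orbits. The exponent 2 is sharp on both sides. Extremal Kerr black holes attain it, but their late-time spectrum still separates them from wormholes.

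**Contents**

I. Introduction
II. Setup
III. Analytical Results (A. Scenario I; B. Scenario II; C. Scenario III; D. Black Holes; E. Extremal Kerr Black Holes)
IV. Conclusions

## I. INTRODUCTION

The horizon-scale images of M87* and Sgr A* [1] probe the region in which light can orbit a compact object. They say much less about the horizon itself, because horizonless objects can have similar photon orbits. Wormholes are a standard example [2]. Echoes [3] and additional shadows [4] have been proposed as their signatures, but black holes with several photon spheres can produce such features too (see [5] and references therein).

A luminous object in free fall offers a different test. Kardashev, Novikov and Shatskiy noted that a source entering a transparent wormhole stays visible, and computed its frequency shift for radial motion [6]. Lensing light curves of sources behind a throat were studied in [7]. For a Schwarzschild black hole, the photon sphere causes an exponential decay of the luminosity, both for a collapsing star [8] and for an infalling point source [9]. Exponential tails were also found with two photon spheres [5].

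The work closest to ours is that of Chen, Wang, Wu and Yang [10]. They simulated two radial trajectories in one asymmetric thin-shell wormhole and found a luminosity that declines slowly or stays roughly constant. They proposed the missing exponential tail as a way to recognize a wormhole, but did not obtain a decay law.

There are reasons to doubt that black holes always fade exponentially. The deflection angle diverges as a power near a degenerate photon sphere [11] and for prograde rays in extremal Kerr [12], and wave amplitudes can decay as $1/t$ at or near extremality [13]. Several photon spheres also complicate the time delays of individual images [14]. These studies concern particular structures of photon orbits. We know of no bound on the fading rate that is independent of that structure.

How slowly can a star fade in a black hole, and how quickly in a wormhole? We answer both questions in terms of the observed total luminosity $L_o$ and the quantity

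$$\Lambda(t)\equiv 2t\int_t^{2t}L_o(t')\,dt', \tag{1}$$

which equals $K$ when $L_o=K/t^2$. Under the assumptions of Section II, we prove that

$$\begin{aligned}&\liminf_{t\to\infty}\Lambda>0&&\text{for every free fall in a wormhole},\\&\lim_{t\to\infty}\Lambda=0&&\text{for every plunge into a static or non-extremal black hole}.\end{aligned} \tag{2}$$

We also derive the leading late-time laws for wormholes and for extremal Kerr, and show that the exponent in (2) is optimal.

Section II specifies the spacetimes and the observables. Section III contains the derivations, and Section IV compares the cases. Units with $G=c=1$ are used. The letters $C$ and $c$ then denote positive constants, which may depend on the metric and the orbit and may change from line to line.

## II. SETUP

We consider the separable metrics [15, 16]

$$ds^2=-\frac{\Delta}{\rho^2}\left(dt-a\sin^2\theta\,d\varphi\right)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\left(A\,d\varphi-a\,dt\right)^2, \tag{3}$$

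where $\rho^2=A-a^2\sin^2\theta$, and $A(r)$ and $\Delta(r)$ are free functions. No field equation is imposed. The class includes the Kerr–Newman metric and its Kerr-like regular and wormhole versions. Any static spherical metric $-Fdt^2+d\xi^2+A\,d\Omega^2$ is obtained with $a=0$, $dr=\sqrt F\,d\xi$ and $\Delta=FA$. We make the following assumptions.

1. $A$ and $\Delta$ are continuous and piecewise smooth with finitely many junctions, so thin shells are allowed. They obey $\Delta>0$, $A>a^2$ and $A>|a|\sqrt\Delta$. The last condition makes $t$ a time function.
2. The observers are at $r\to+\infty$, where $A/r^2$, $\Delta/r^2$, $A'/2r$ and $\Delta'/2r$ tend to 1.
3. In a *wormhole*, $r$ covers the real line, with $\Delta/r^2\to1$ and $\Delta/A\to N^2>0$ as $r\to-\infty$. In a *black hole*, $r>r_h$, the functions are smooth up to $r_h$, $\Delta(r_h)=0$, $A(r_h)>a^2$, and $\Delta$ increases near $r_h$. The black hole is non-extremal if $\Delta'(r_h)>0$.
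4. For each real $\lambda$, the function $h(r,\lambda)\equiv(A-a\lambda)/\sqrt\Delta$ is not constant on any set of radii of positive length.

Assumption 4 holds automatically for analytic metrics, because $h\to\infty$ at infinity. It also holds for the wormhole of [10]. It allows any number of photon orbits, whether stable, unstable or degenerate.

A photon that reaches the observers has energy $\omega_o=-p_t>0$. Let $\lambda=p_\varphi/\omega_o$ and

$$\boldsymbol\beta=(\beta_2,\beta_3)=\left(\frac{p_\theta}{\omega_o},\ \frac{\lambda}{\sin\theta}-a\sin\theta\right),\qquad b=|\boldsymbol\beta|,\qquad q=\sqrt{h^2-b^2}.$$

Both $\lambda$ and the Carter constant $b^2$ are conserved, and $b$ is the impact parameter when $a=0$. In the orthonormal frame displayed in (3), the momentum is $(\omega_oh/\rho)(1,\mathbf n)$, with unit vector $\mathbf n=(\pm q,\beta_2,\beta_3)/h$. Since $h\sqrt\Delta=\rho^2-a\beta_3\sin\theta$, along every received ray we have

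$$h=\frac{\rho^2}{\sqrt\Delta+an_3\sin\theta}\ \ge\ \frac{A-a^2}{\sqrt\Delta+|a|}\ \ge\ c, \tag{4}$$

$$\frac{dt}{|dr|}=\frac{A+a\sqrt\Delta\,n_3\sin\theta}{\Delta\,|n_1|}. \tag{5}$$

Radial turning points occur at $h=b$. We discard the photons for which $b$ is a critical value of $h(\cdot,\lambda)$ or its value at a junction, since they form a null set. Every other received photon turns at most once. We call a photon outgoing if $n_1>0$ and ingoing if $n_1<0$, on either side of a throat.

Define the retarded time

$$u=t-\int^r\frac{\sqrt{A^2-a^2\Delta}}{\Delta}\,dr .$$

The Cauchy–Schwarz inequality gives $A\ge|n_1|\sqrt{A^2-a^2\Delta}+|n_3||a|\sqrt\Delta$. Hence, by (5), $u$ never decreases along a ray. The arrival time $t_o$ is the limit of $u$ as $r\to+\infty$. A photon emitted at $u=u_e$ thus has a *delay* $d=t_o-u_e\ge0$.

The star follows a timelike geodesic with specific energy $E$ and axial angular momentum $l$. The frame components $(U^0,U^1,\mathbf U_\perp)$ of its four-velocity satisfy

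$$U^0=\frac{AE-al}{\rho\sqrt\Delta},\qquad \rho^2|\mathbf U_\perp|^2+a^2\cos^2\theta=\text{const},$$

$$\frac{dr}{d\tau}=\frac{\sqrt\Delta}{\rho}U^1,\qquad \frac{dt}{d\tau}=\frac{AU^0}{\rho\sqrt\Delta}+\frac{a\sin\theta}{\rho}U^3. \tag{6}$$

It follows that $\rho^4(dr/d\tau)^2$ depends only on $r$. In a wormhole there are therefore three possibilities:

- **Scenario I:** $r\to-\infty$, and the star leaves through the far side.
- **Scenario II:** $r\to+\infty$, and the star returns to the observers' side.
- **Scenario III:** $r$ stays bounded.

The first two extend the scenarios of [10]. In a black hole we consider a *plunge*, in which the star crosses $r_h$ with $A(r_h)E-al>0$. For $a=0$ this inequality is automatic.

From $\tau=0$ onwards, the star radiates isotropically in its rest frame with constant luminosity $L_e$. We use geometric optics and neglect absorption. With $D=(U^0-\mathbf U\cdot\mathbf n)^{-1}$, the normalized frequency is $g\equiv\omega_o/\omega_e=D\rho/h$. The rest-frame solid angle is $D^2d\Omega$, where

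$$d\Omega=\frac{dn_2\,dn_3}{|n_1|}=\frac{\rho^2\,d^2\beta}{h^2q\sqrt\Delta}.$$

The energy carried to the observers is therefore

$$d\mathcal E=\frac{L_e}{4\pi}\,gD^2\,d\Omega\,d\tau=\frac{L_e}{4\pi}\,\frac{g^3}{q\sqrt\Delta}\,d^2\beta\,d\tau, \tag{7}$$

with all quantities evaluated at emission.

Let $\mathcal E(t)=\int_t^\infty L_o\,dt'$ be the energy that arrives after time $t$, so that $\Lambda\le2t\mathcal E$. Our decay laws refer to logarithmically binned light curves. That is, $L_o\simeq Kt^{-p}$ means that the integrals of the two sides over $(t,\kappa t]$ have ratio tending to 1 for every $\kappa>1$. For $p>1$, this follows from $\mathcal E\sim Kt^{1-p}/(p-1)$.

## III. ANALYTICAL RESULTS

A photon arrives late either because it was emitted late or because it was delayed. We begin with a bound on the delayed photons that does not require locating any photon orbit.

Suppose that the star stays below a radius $r_2$, chosen so large that $\sqrt{\Delta(r_2)}\ge2|a|$. Every received photon passes $r_2$, so (4) gives

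$$b\le B\equiv\frac{2A(r_2)}{\sqrt{\Delta(r_2)}},\qquad|\lambda|\le B+|a| .$$

Choose $r_{\rm out}>r_2$ such that $h\ge2B$ for $r\ge r_{\rm out}$ and all these $\lambda$. In a wormhole, choose $r_{\rm in}<r_2$ such that the same holds for $r\le r_{\rm in}$. Received photons are outgoing in these outer regions, and (5) gives $du/dr=O(r^{-2})$ uniformly. The outer regions thus contribute a bounded delay.

We say that a ray is *confined to* a compact interval $J=[r_1,r_{\rm out}]$ if the rest of the ray lies in $J$. Define

$$\ell_J=\int_J\frac A\Delta\,dr,\qquad S_J(\lambda,b)=\int_{J\cap\{h>b\}}\frac A\Delta\,\frac{dr}{\sqrt{h^2-b^2}} .$$

Equation (5) gives $du\le2\,dt\le4(A/\Delta)(1+b/q)|dr|$. Each radius is crossed at most twice, and $\ell_J\ge c$, so

$$d\le C\,(\ell_J+S_J), \tag{8}$$

with $C$ independent of $J$.

At fixed $\lambda$, let $m(\lambda,s)$ be the length of the set of values of $b^2$ for which $S_J>s$. We claim that

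$$m(\lambda,s)\le\frac{4\ell_J^2}{s^2},\qquad\lim_{s\to\infty}s^2m(\lambda,s)=0. \tag{9}$$

The reason is that $S_J$ is a half-order fractional integral in $b^2$, and the inequality is the classical weak-type estimate for such integrals [17]. We include a proof of both parts.

Let $\mu$ be the image of the measure $(A/\Delta)dr$ on $J$ under $r\mapsto h^2$. Its total mass is $\ell_J$, and $S_J\le\int_{w>b^2}(w-b^2)^{-1/2}d\mu(w)$. The integral of $(w-b^2)^{-1/2}$ over any set of values $b^2<w$ of length at most $m$ cannot exceed $2\sqrt m$. Integrating $S_J$ over the set where it exceeds $s$ gives $sm\le2\ell_J\sqrt m$, which proves the inequality.

For the limit, divide the $w$ axis into intervals $I_j$ of length $\eta$, with masses $\mu_j$. If $b^2\in I_j$, the intervals other than $I_j$ and $I_{j+1}$ contribute at most $\ell_J/\sqrt\eta$ to $S_J$. When $s>2\ell_J/\sqrt\eta$, the condition $S_J>s$ therefore forces these two intervals to contribute more than $s/2$. Applying the inequality to each pair gives

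$$s^2m\le16\sum_j(\mu_j+\mu_{j+1})^2\le64\,\ell_J\max_j\mu_j .$$

By assumption 4, $\mu$ has no atoms. Hence $\max_j\mu_j\to0$ as $\eta\to0$, and (9) follows.

We next convert (9) into a statement about emission directions. At a given emission point, fixing $n_3$ fixes $h$, $\beta_3$ and $\lambda$. The values of $z=\beta_2^2=b^2-\beta_3^2$ with $S_J>s$ have length at most $m$, so the values of $\beta_2$ have length at most $2\sqrt m$. Write $z=H^2\sin^2\chi$ with $H=h\sqrt{1-n_3^2}$, so that $d\Omega=dn_3\,d\chi$. The values of $\chi$ have length

$$2\int\frac{dz}{\sqrt{z(H^2-z)}}\le\frac2H\int\left(\frac1{\sqrt z}+\frac1{\sqrt{H^2-z}}\right)dz\le\frac{8\sqrt m}{h\sqrt{1-n_3^2}} .$$

By (4), the factor multiplying $\sqrt m$ is integrable in $n_3$.

Now consider the received photons from one emission point that are confined to $J$ and have $d>s$. Let $X(s)$ be any one of three quantities: their solid angle, their area in the $\boldsymbol\beta$ plane, or their length in $\beta_2$ at fixed $\lambda$. Equations (8) and (9), with dominated convergence in $n_3$ or $\beta_3$, give

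$$X(s)\le\frac{C\ell_J}{s},\qquad\lim_{s\to\infty}sX(s)=0. \tag{10}$$

Here $C$ is independent of $J$ and of the emission point. When $s$ is less than a constant times $\ell_J$, the inequality holds simply because $X$ is bounded.

In a wormhole, some photons are never delayed for long. If $|\boldsymbol\beta|\le b_0$ at emission and $b_0$ is small enough, then at every radius

$$h\ge\frac{A-a^2-|a|b_0}{\sqrt\Delta}\ge2b_0 . \tag{11}$$

Outgoing photons in this disk reach the observers from any emission point, with $d\le C$.

### A. Scenario I

By (6), $U^0\to\gamma\equiv E/N$ and $\mathbf U_\perp\to0$ as $r\to-\infty$. The terminal speed of the star is $v=\sqrt{1-\gamma^{-2}}$.

A photon emitted at $r_e<r_{\rm in}$ is received exactly when it is outgoing and

$$|\boldsymbol\beta|<\min_r h\left(r,\ \beta_3\sin\theta_e+a\sin^2\theta_e\right). \tag{12}$$

The right side is a minimum of affine functions of $\beta_3$, so it is concave. By (11), condition (12) then defines a bounded convex neighborhood of the origin. Its area $\sigma(\theta_e)$ is positive and continuous in $\theta_e$, and plays the role of a transmission cross section. For $a=0$ it equals $\pi b_c^2$, where $b_c=\min_rh$.

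Uniformly on the region (12), we have $n_1\to1$, $q\sqrt\Delta/A\to1$ and $\rho/h\to N$ as $r_e\to-\infty$. Together with (6), this gives

$$g\to g_\infty\equiv N\sqrt{\frac{1-v}{1+v}},\qquad\frac{d\tau}{du_e}\to g_\infty . \tag{13}$$

Let $\mathcal E_0(u)$ be the energy of the received photons with $u_e>u$. By (7), these photons are emitted at the rate

$$\frac{d\mathcal E}{du_e}=\frac{L_e\,g_\infty^4\,\sigma(\theta_e)}{4\pi A(r_e)}\,[1+o(1)]. \tag{14}$$

If $v>0$, eqn. (6) gives $\sqrt A\sim\gamma v\tau$. If $v=0$, suppose first that the far mouth has a mass $M_2>0$, meaning that $\Delta/A=N^2[1-2M_2/\sqrt A+o(A^{-1/2})]$. Then $(U^1)^2\sim2M_2/\sqrt A$, and so $A^{3/2}\sim9M_2\tau^2/2$. In both cases $\int^\infty d\tau/A$ converges. Since $d\theta_e/d\tau=O(1/A)$, the angle $\theta_e$ has a limit, and we write $\sigma$ for the cross section at that angle.

It remains to show that delays do not change the leading behavior. Fix $\epsilon>0$ and take $J=[r_{\rm in},r_{\rm out}]$. The star spends a finite proper time in $J$, where $gD^2$ is bounded. Beyond $J$, the density $g^3/(q\sqrt\Delta)$ is at most $C/A$, which is integrable in $\tau$. Apply (10) to the solid angle on the first part of the orbit and to the area on the second. Dominated convergence shows that all photons with $d>\epsilon t$ together carry an energy $o(1/t)$. Hence

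$$\mathcal E_0(t)\le\mathcal E(t)\le\mathcal E_0\big((1-\epsilon)t\big)+o(1/t).$$

By (14), $\mathcal E_0$ is asymptotically proportional to $t^{-1}$ or $t^{-1/3}$. Letting $\epsilon\to0$ gives $\mathcal E\sim\mathcal E_0$, and therefore

$$\frac{L_o}{L_e}\simeq\frac{\sigma N^2}{4\pi}\left(\frac{1-v}{v}\right)^2t^{-2}\qquad(v>0), \tag{15}$$

$$\frac{L_o}{L_e}\simeq\frac{\sigma}{4\pi}\left(\frac{2N^4}{9M_2}\right)^{2/3}t^{-4/3}\qquad(v=0,\ M_2>0). \tag{16}$$

The throat and all the photon orbits enter only through $\sigma$. Light emitted during any bounded interval of proper time makes up a vanishing fraction of $\mathcal E(t)$. By (13), the late-time spectrum of a monochromatic star thus concentrates on the single line $g=g_\infty$.

If $v=0$ and no mass expansion is assumed, we still have $\sqrt A=o(u_e)$. The disk (11) alone delivers at least $c\int_t^{2t-C}du_e/A$ during $(t,2t]$, so $\Lambda\to\infty$. The first line of (2) therefore holds throughout scenario I.

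For the thin-shell wormhole of [10], the masses are $1$ and $M_2=1.2$, and the throat radius is $2.6$. Continuity of the metric gives $N^2=(2.6-2)/(2.6-2.4)=3$, and $b_c=\min(3\sqrt3,\ 3\sqrt3M_2/N)=3.6$. The star considered there has $E=\sqrt3$, so $v=0$, and

$$\frac{L_o}{L_e}\simeq\frac{81}{25}\left(\frac53\right)^{2/3}t^{-4/3}\approx4.55\,t^{-4/3},\qquad g_\infty=\sqrt3 . \tag{17}$$

The simulation in [10] distributes photons uniformly in a planar emission angle, whereas (7) distributes them uniformly in solid angle. Its photons would have to be reweighted before a numerical comparison with (17).

The same powers are seen by a specific observer. Let $a=0$, and let $h$ attain its minimum at a point where it is smooth, as in the example above. As $r_e\to-\infty$, a transmitted photon sweeps out the angle

$$\Phi(b)=\int_{-\infty}^{\infty}\frac{b\,dr}{q\sqrt\Delta}$$

along the great circle that leaves the limiting angular position of the star in the direction of $\boldsymbol\beta$. We have $\Phi(0)=0$ and $\Phi'>0$. Also $\Phi\to\infty$ as $b\to b_c$, because $h^2-b_c^2$ vanishes at least quadratically at the minimum. Every cap on the celestial sphere therefore has a preimage of positive area in the disk $b<b_c$, and the rim of the cap has a null preimage. Repeating the derivation for these photons gives (15) and (16) for that cap, with $\sigma$ replaced by the area of the preimage.

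### B. Scenario II

Here $U^0\to\gamma=E\ge1$, and we again write $v=\sqrt{1-\gamma^{-2}}$. Equation (6) gives $r_e/\tau\to\gamma v$ and $u_e/\tau\to\gamma(1-v)$.

Fix an emission direction with $|n_1|<1$ and let $\tau\to\infty$. Then $b/r_e\to\sqrt{1-n_1^2}$. By assumption 2, the quantities $h/r$, $\partial_rh$ and $A/\Delta$ tend to 1 uniformly for $r\ge b/2$, so the photon escapes. By (5), its delay accumulates as $[1+o(1)](h/q\mp1)|dh|$ on outgoing and ingoing legs, respectively. The remaining terms are bounded by $C[b/(hq)+h^{-2}]|dh|$ and contribute $O(1)$. Integration gives $d=r_e(1-n_1)+o(r_e)$ for either sign of $n_1$. Hence

$$\frac{t_o}{\tau}\to\gamma(1-vn_1),\qquad g,\,D\to\frac1{\gamma(1-vn_1)} .$$

To find the energy received before time $t$, put $\tau=t\zeta$ in (7). The weight $gD^2$ is bounded, and $t_o\ge u_e\ge c\tau-C$ restricts $\zeta$ to a bounded range. By dominated convergence, this energy divided by $t$ has a limit, which gives

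$$\frac{L_o}{L_e}\simeq\frac12\int_{-1}^1\frac{dn_1}{\gamma^4(1-vn_1)^4}=\frac{4E^2-1}{3}. \tag{18}$$

For $E=1$, this is the plateau near unity found in [10]. In all cases $\Lambda\to\infty$.

### C. Scenario III

On a bounded orbit, eqn. (6) and assumption 1 give $c\le dt/d\tau\le C$, while $u_e$ differs from the coordinate time of emission by a bounded amount. The star therefore spends a proper time of at least $ct$ in the range $t<u_e\le2t-C$. By (7), its power into the disk (11) is bounded below, and all these photons arrive during $(t,2t]$. Thus $\Lambda\ge ct^2$. This completes the proof of the first line of (2).

### D. Black Holes

A plunge lasts a finite proper time. Near the horizon, eqn. (6) shows that $U^0$ is of order $\Delta^{-1/2}$, $\mathbf U_\perp$ is bounded, and $dr/d\tau\le-c$. It follows that $du_e/|dr|\le C/\Delta$ there, so $u_e\le C\ell_J$ whenever $J$ contains $r_e$. Consequently, (8) and (10) also hold with the arrival time $t_o$ in place of $d$.

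Consider first the photons that are outgoing at emission. Near the horizon $U^1n_1<0$, so $1/D\ge U^0-|\mathbf U_\perp|$. With (4), this gives $gD^2\le C\Delta^{3/2}$ along the whole plunge. The received photons are confined to $J=[r_e,r_{\rm out}]$, and $\ell_J\le C/\Delta(r_e)$ because $\Delta$ increases near $r_h$. By (10), the contribution to $t\mathcal E(t)$ per unit proper time is at most $C\sqrt{\Delta(r_e)}$ and tends to zero for each $\tau$. These photons therefore contribute $o(1/t)$ to $\mathcal E(t)$ in *every* black hole, including extremal ones.

A photon that is ingoing at emission must turn before it is received. Its turning point has $h=b\le B$ and $\partial_rh\ge0$. If $a=0$, the first condition fails near the horizon, since $h=A/\sqrt\Delta$ diverges. If the horizon is non-extremal, the second condition fails there, because $h\ge c$ and

$$\Delta\,\partial_rh=A'\sqrt\Delta-\tfrac12h\Delta' .$$

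In both cases, all these rays are confined to one fixed interval $J$, on which $gD^2$ is bounded. Applying (10) once more gives

$$\lim_{t\to\infty}t\,\mathcal E(t)=0, \tag{19}$$

which proves the second line of (2).

The power of $t$ in (19) cannot be raised, even for analytic, static, non-extremal black holes. For an integer $k\ge2$, take $a=0$, $A=r^2$ and $\Delta=r^4V$, with

$$V=\frac{1-W^k}{27k},\qquad W=1-\frac{27(r-2)}{r^3}=\frac{(r-3)^2(r+6)}{r^3}.$$

This black hole has unit mass, a non-extremal horizon at $r=2$, and a single photon sphere at $r=3$. Along a ray, $n_1^2=1-b^2V$.

Let the star fall from $r>4$. Select the photons emitted at $\epsilon<r_e-3<2\epsilon$ with $0<n_1<\epsilon^k$. They escape because $V$ decreases for $r>3$, and by (7) they carry an energy of at least $c\epsilon^{k+1}$. In the layer $2\epsilon<r-3<3\epsilon$ they have $n_1^2\le\epsilon^{2k}+W^k\le C\epsilon^{2k}$. Crossing this layer thus takes a time of at least $c\epsilon^{1-k}$. Eliminating $\epsilon$, we find

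$$\mathcal E(t)\ge c\,t^{-1-2/(k-1)}. \tag{20}$$

The exponent approaches $-1$ as $k$ grows. None of these black holes fades exponentially, so a missing exponential tail does not by itself rule out a horizon.

### E. Extremal Kerr Black Holes

At a rotating extremal horizon, turning points can accumulate at $r_h$. We compute their effect for Kerr with $M=a=1$. With $y=r-1$ and $\delta=\lambda-2$, we have $\Delta=y^2$, $A=y^2+2y+2$, and

$$h=y+2-\frac\delta y,\qquad dt=\frac{A+y\,n_3\sin\theta}{y^2+\delta}\,|dq| . \tag{21}$$

The second relation is (5) rewritten with $q\,dq=h\,dh$. By Section III D, only photons that are ingoing at emission can contribute to the limit of $t\mathcal E$.

Let such a photon turn at $y_t$. The condition $\partial_rh\ge0$ gives $\delta\ge-y_t^2$. For $y\ge y_t$, it follows that

$$h\le2y+2,\qquad h-b=(y-y_t)\left(1+\frac{\delta}{yy_t}\right)\ge\frac{(y-y_t)^2}{y}. \tag{22}$$

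Since $b=h(y_t)\ge c$, the first inequality gives $|n_1|\le1-c$ at emission. Then $1/D\ge cU^0-|\mathbf U_\perp|$, so $D$ and $g$ are at most $Cy_e$.

Photons with $y_t>y_e/2$ are confined to an interval with $\ell_J\le C/y_e$. They contribute $o(1/t)$ by the argument used for outgoing photons. For $y_t\le y_e/2$, eqn. (22) gives $q^2\ge cy_e$ at emission, so the density $g^3/(q\sqrt\Delta)$ in (7) is bounded. We must therefore find the area in the $\boldsymbol\beta$ plane on which $t_o>t$. There are three ranges of $\delta$.

- **$|\delta|\ge1$.** The conditions $\delta\ge-y_t^2$ and $h(y_t)>0$ give $y_t\ge\sqrt2-1$. By (10), the area is at most $C/t$, and it is $o(1/t)$ at each emission point.

- **$-1<\delta<0$.** For $|\delta|<1$, the bound $|\beta_3|\le B$ forces $\sin\theta_e\ge1/(B+1)$, and $d^2\beta=d\delta\,d\beta_2/\sin\theta_e$. At fixed negative $\delta$, the rays stay at $y\ge|\delta|^{1/2}$. By (10), the length in $\beta_2$ is at most $C|\delta|^{-1/2}/t$ and is $o(1/t)$. Since $|\delta|^{-1/2}$ is integrable, the area is again at most $C/t$ and is $o(1/t)$.

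- **$0<\delta<1$.** Here $y_t\ge c\delta$, so $u_e\le C/\delta$. Since $q$ is bounded for $r\le r_{\rm out}$, eqn. (21) gives $t_o\le C/\delta$. The area is thus at most $C/t$.

Only the last range can survive. To evaluate it, let $\delta\to0^+$ at fixed $q$ and $\beta_2$. If $h<2$, then $y=O(\delta)$ and $\delta\,dt/|dq|\to2$. If $h>2$, then $y\to h-2$ and $\delta\,dt/|dq|\to0$. On each of the two legs of the ray, $h<2$ corresponds to $0\le q<\sqrt{4-b^2}$. Bounded convergence gives

$$\delta\,t_o\to\begin{cases}4\sqrt{4-b^2},&b<2,\\0,&b>2.\end{cases}$$

For $b<2$ and small $\delta>0$, the photon turns at $y_t=O(\delta)$ and does escape, since $h$ is increasing. Substituting $\delta=\zeta/t$ in (7), the condition $t_o>t$ becomes $0<\zeta<4\sqrt{4-b^2}$. The uniform bounds above allow us to take the limit under the integrals, and we obtain

$$\lim_{t\to\infty}t\mathcal E(t)=K_{\rm ext}\equiv\frac{L_e}{\pi}\int d\tau\int_{b<2}d\beta_2\,\frac{g^3}{y_e\sin\theta_e}\sqrt{\frac{4-b^2}{(y_e+2)^2-b^2}} . \tag{23}$$

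Here $b^2=\beta_2^2+(2/\sin\theta_e-\sin\theta_e)^2$, and $g$ refers to the ingoing photon with $\lambda=2$.

The coefficient is positive exactly when the star spends some time at $\sin\theta_e>\sqrt3-1$, as it does in any equatorial plunge. In that case $L_o\simeq K_{\rm ext}t^{-2}$, which is the same power as in (15). The rays with $\lambda=2$ and $b<2$ form the straight edge of the extremal shadow, and the critical angle is the one known to govern the visibility of that edge [18]. The exponent agrees with the $1/t$ decay of wave amplitudes in [13].

The spectrum separates this tail from that of a wormhole. Inserting any bounded continuous function of $g$ into the derivation shows that the late-time distribution of $g$ is given by the integrand of (23), with

$$\frac1g=\frac{hU^0+qU^1-\boldsymbol\beta\cdot\mathbf U_\perp}{\rho},\qquad q=\sqrt{h^2-\beta_3^2-\beta_2^2}.$$

For almost every $\tau$ we have $U^1\ne0$, so $1/g$ is strictly convex or strictly concave in $\beta_2$. It takes each value at most twice, and the limiting distribution has no atoms. A monochromatic star thus leaves a continuous spectrum in extremal Kerr, whereas the tail (15) concentrates on one line.

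## IV. CONCLUSIONS

We have derived the late-time behavior of a steadily shining, freely-falling star in the spacetimes (3). The main tool is the estimate (10), which controls long delays without any classification of photon orbits. The cases compare as follows.

- **Wormholes.** The luminosity never fades faster than $t^{-2}$. A star leaving through the far side obeys (15), or (16) if it is marginally bound to a massive mouth, and its spectrum narrows to a line. A returning star approaches the plateau (18), and a bound star keeps a positive mean luminosity. The two behaviors reported in [10] correspond to special cases of (16) and (18).

- **Static black holes and non-extremal rotating black holes.** A plunging star always fades faster than $t^{-2}$. The exponential tails of [5, 8, 9] are not universal, and degenerate photon spheres bring the decay arbitrarily close to this threshold.

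- **Extremal Kerr black holes.** The threshold is attained, with the coefficient (23), unless the star stays within about $47^\circ$ of the axis. The spectrum of this tail is continuous.

The dichotomy (2) survives if the rest-frame emission varies with time and direction between two positive bounds, because (7) then changes by a bounded factor.

Our results are asymptotic, and they do not bound the time at which the tail sets in. That time can be very long for a wormhole that nearly forms a horizon [2]. We have also not treated non-separable metrics, or rotating extremal horizons other than Kerr. Within these limits, the test of a horizon proposed in [10] becomes a precise one when the light curve is compared with $t^{-2}$.
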